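\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{{\bf k}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rat}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
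\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Continuous homomorphisms of Cremona groups and ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any infinite field, every non-trivial Zariski continuous endomorphism of a Cremona group of rank at least two is inner up to an endomorphism of the base field. The same holds for the Euclidean topology over any local field. We also prove that, for a ruled variety $X$ over an infinite field and an arbitrary variety $Y$, every continuous isomorphism $\Bir(X)\to\Bir(Y)$ comes from an isomorphism of function fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over a field $\kk$; all our varieties are geometrically integral. Its birational transformations form a group $\Bir(X)$, which we identify with $\aut(\kk(X)/\kk)$ by $f\mapsto(f^{-1})^*$. For $X=\p^d_\kk$ this is the \emph{Cremona group} $\Cr_d(\kk)$. We study homomorphisms between such groups that are continuous for the Zariski or the Euclidean topology (see Section~\ref{sec:top}).

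A field embedding $\alpha\colon\kk\to\ell$ gives a homomorphism $g\mapsto{}^\alpha\!g$ from $\Bir(X)$ to $\Bir({}^\alpha\!X)$ by base change. We call a homomorphism $\Bir(X)\to\Bir(Y)$ \emph{standard} if it has the form $g\mapsto\psi\,({}^\alpha\!g)\,\psi^{-1}$ for a birational map $\psi\colon{}^\alpha\!X\rat Y$ over $\ell$. Standard homomorphisms are Zariski continuous.

D\'eserti proved that all non-trivial endomorphisms of $\Cr_2(\C)$ are standard \cite{De1,De2}. This fails in higher rank: $\Cr_3(\C)$ has non-standard automorphisms \cite{Zi}, and $\Cr_d(\C)$ is not Hopfian for $d\geq4$ \cite{BSY}. On the other hand, Urech and Zimmermann showed that, in characteristic $0$, an automorphism of $\Cr_d(\kk)$ is standard if it is a homeomorphism for the Zariski topology \cite[Theorem~1.1]{UZ}. They asked what happens over other fields, and what happens without injectivity or surjectivity. Our first theorem answers both questions for continuous homomorphisms over infinite fields.

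\begin{theorem}\label{main:cremona}
Let $\kk$ be an infinite field, let $d\geq2$, and let $Y$ be a variety of dimension at most $d$ over a field $\ell$. Let $\varphi\colon\Cr_d(\kk)\to\Bir(Y)$ be a non-trivial Zariski continuous homomorphism. Then there are a field embedding $\alpha\colon\kk\to\ell$ and a birational map $\psi\colon\p^d_\ell\rat Y$ over $\ell$ such that $\varphi(g)=\psi\,({}^\alpha\!g)\,\psi^{-1}$ for all $g\in\Cr_d(\kk)$.

In particular, a non-trivial endomorphism of $\Cr_d(\kk)$ is Zariski continuous if and only if it is standard.
\end{theorem}

Filipkiewicz's theorem on diffeomorphism groups \cite{Fi} applies to all manifolds, so one may ask for an algebraic analogue that is not confined to rational varieties. Over $\C$, the abstract group $\Bir(X)$ detects rationality \cite{RUS2}, and it determines the field $\C(X)$ if $X$ is ruled \cite{CERUS}. By the example of \cite{Zi}, a given group isomorphism need not come from an isomorphism of fields. We show that a continuous one does, over every infinite field and with no assumption on the dimensions.

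\begin{theorem}\label{main:ruled}
Let $X=Z\times\p^1$ be a ruled variety over an infinite field $\kk$, and let $Y$ be a variety over a field $\ell$. Let $\varphi\colon\Bir(X)\to\Bir(Y)$ be a surjective Zariski continuous homomorphism that is non-trivial on $\PSL_2(\kk)\subset\aut(\p^1_\kk)$, for instance a continuous isomorphism. Then there is a unique field isomorphism $\theta\colon\kk(X)\to\ell(Y)$ such that $\varphi(g)=\theta g\theta^{-1}$ for all $g\in\Bir(X)$. It satisfies $\theta(\kk)\subset\ell$, with equality if and only if $\dim X=\dim Y$.

In particular, every Zariski continuous automorphism of $\Bir(X)$ is standard.
\end{theorem}

For $\kk=\R$ or $\C$, Euclidean homeomorphisms of $\Cr_d(\kk)$ are treated in \cite[Theorem~1.2]{UZ}. Our results extend to all local fields, including those of positive characteristic.

\begin{theorem}\label{main:euclidean}
If $\kk$ is a local field, Theorems~\ref{main:cremona} and~\ref{main:ruled} remain true when the source of $\varphi$ carries the Euclidean topology and the target carries the Zariski topology. Moreover, every non-trivial Euclidean continuous endomorphism of $\Cr_d(\kk)$, $d\geq2$, is standard, with $\alpha$ continuous.
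\end{theorem}

The proofs only use continuity along families parametrised by the affine line. For Theorem~\ref{main:cremona} we follow the plan of \cite{UZ}: we determine $\varphi$ on the linear maps and then deform arbitrary maps to linear ones. The Borel--Tits theorem replaces the results of Cantat and Xie \cite{CX} used there. Theorem~\ref{main:ruled} needs a different deformation, since $X$ may have no transitive algebraic group. We degenerate the conjugates of a $\Ga$-action to translations along the ruling, and we recover their vector fields from the limits.

The hypotheses cannot simply be dropped. The action of $\Cr_d(\kk)$ on the first factor of $\p^d\times\p^1$ shows that the bound on $\dim Y$ in Theorem~\ref{main:cremona} is sharp. A complex variety that is not uniruled is never determined by its group of birational transformations \cite{CERUS}. Over a finite field the Zariski topology is discrete \cite{BZ}, and Theorem~\ref{main:cremona} is false for $d=2$, because $\Cr_2(\kk)$ surjects onto $\Z/2\Z$ \cite{LZ}. We do not classify the non-surjective continuous homomorphisms $\Cr_d(\kk)\to\Bir(Y)$ with $\dim Y>d$.

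\section{Topologies on groups of birational transformations}\label{sec:top}

From now on $\kk$ is infinite, $X$ is a variety over $\kk$, $Y$ is a variety over $\ell$, and $\Omega$ is an algebraic closure of $\ell$.

\subsection{The Zariski topology}
Let $A$ be a reduced $\kk$-scheme of finite type. An $A$-isomorphism between two open subsets of $A\times X$, both surjecting onto $A$, defines a map $A(\kk)\to\Bir(X)$. Such a map is called a \emph{morphism} $A\to\Bir(X)$. The \emph{Zariski topology} is the finest topology on $\Bir(X)$ for which all morphisms are continuous.

Products and inverses of morphisms are morphisms, and conjugation by a birational map is a homeomorphism. Base change along $\alpha\colon\kk\to\ell$ is continuous. Indeed, morphisms can be base changed, and $A(\kk)\to({}^\alpha\!A)(\ell)$ is continuous, as one sees by expanding equations in a basis of $\ell$ over $\alpha(\kk)$.

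We use the following results of Regeta, Urech and van Santen \cite[Theorems~1.1, 1.3, 1.4 and Proposition~2.1]{RUS1}, which generalise work of Blanc and Furter \cite{BF}. Points of $\Bir(Y_\Omega)$ are closed, and hence so are points of $\Bir(Y)$. The group $\Bir(Y_\Omega)$ is the inductive limit of closed subsets $S_1\subset S_2\subset\cdots$. Each $S_n$ is the image of a morphism, hence noetherian, and the image of every morphism lies in some $S_n$. A subset of some $S_n$ is called \emph{bounded}. A product of two bounded sets is bounded. A closed, connected, bounded subgroup is an algebraic group acting rationally on $Y_\Omega$.

A quasi-compact subset of $\Bir(Y_\Omega)$ is bounded. Otherwise it would contain an infinite set meeting each $S_n$ in a finite set, and such a set is closed and discrete.

\subsection{The Euclidean topology}
Over a local field, $\Bir(X)$ also has a \emph{Euclidean topology}. It was constructed in \cite[\S5]{BF} for projective spaces and in \cite{Sc} for all projective varieties. It is finer than the Zariski topology, and all morphisms are Euclidean continuous. It makes $\Cr_d(\kk)$ a topological group and induces the usual topology on $\PGL_{d+1}(\kk)$.

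\begin{definition}\label{def:lines}
Give $\kk$ either the cofinite topology or, if $\kk$ is a local field, the Euclidean topology. Let $G\subset\Bir(X)$ be a subgroup. A homomorphism $\varphi\colon G\to\Bir(Y)$ is \emph{continuous along lines} if, for every morphism $\rho\colon\A^1\to\Bir(X)$ with $\rho(\kk)\subset G$, the map $\varphi\circ\rho\colon\kk\to\Bir(Y)$ is continuous for the Zariski topology on $\Bir(Y)$.
\end{definition}

All the homomorphisms in the three theorems are continuous along lines, and we only assume this property below. For both topologies on $\kk$, the point $0$ lies in the closure of $\kk^*$.

\begin{lemma}\label{lem:bounded}
Let $\varphi\colon\Bir(X)\to\Bir(Y)$ be continuous along lines, and let $\SL_m$ act on $X$, where $m\geq2$. Then the image of $\SL_m(\kk)$ in $\Bir(Y_\Omega)$ is dense in a connected, perfect, affine algebraic subgroup $H$. There is a projective model $M\subset\p^N_\Omega$ of $Y_\Omega$ on which $H$ acts by projective linear maps.
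\end{lemma}

\begin{proof}
Let $u\colon\kk\to\Bir(Y_\Omega)$ be the restriction of $\varphi$ to an elementary subgroup of $\SL_m(\kk)$. We show that $u(\kk)$ is bounded. In the cofinite case this holds because $\kk$ is quasi-compact. In the Euclidean case, let $D\subset\kk$ be the closed unit ball, and choose $c\in\kk$ with $0<|c|<1$. For $i\in\Z$, the closure $C_i$ of $u(c^{2i}D)$ is bounded. The chain $C_0\supset C_1\supset\cdots$ is therefore eventually constant. Conjugation by the image of a suitable diagonal matrix maps $C_i$ onto $C_{i+1}$ for every $i\in\Z$. So all the $C_i$ are equal, and $u(\kk)\subset C_0$.

Every element of $\SL_m(\kk)$ is a product of a bounded number of elementary matrices. Hence the closure $H$ of its image is a bounded subgroup. As $\SL_m(\kk)$ is perfect and has no proper subgroup of finite index, $H$ is a connected and perfect algebraic group. It is affine by Chevalley's theorem. Weil's theorem \cite{We} gives a smooth model on which $H$ acts regularly. By \cite{Su}, a dense invariant open subset of this model embeds equivariantly in a projective space. Let $M$ be its closure.
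\end{proof}

\subsection{Limits of one-parameter families}
Put $K=\kk(X)$. A morphism $\rho\colon\Gm\to\Bir(X)$ defines a $\kk(t)$-automorphism of $K(t)$, again denoted by $\rho$. For $t_0\in\p^1(\kk)$, let $\OO_{t_0}\subset K(t)$ be the discrete valuation ring of functions without a pole at $t=t_0$. Its residue field is $K$.

We say that $\rho$ \emph{has value $g\in\Bir(X)$ at $t_0$} if $\rho(z)$ lies in $\OO_{t_0}$ and has residue $g(z)$, for all $z$ in some set of generators of the field $K$ over $\kk$. Since $g$ is injective, the same then holds for all $z\in K$. Thus $\rho$ preserves $\OO_{t_0}$ and induces $g$ on the residue field. In particular, $\rho^{-1}$ has value $g^{-1}$. If $\rho$ has a value at $0$, it is a local isomorphism at the generic point of $\{0\}\times X$, so it extends to a morphism $\A^1\to\Bir(X)$.

\begin{lemma}\label{lem:limit}
Let $\varphi\colon G\to\Bir(Y)$ be continuous along lines. Let $\rho\colon\A^1\to\Bir(X)$ be a morphism with $\rho(\kk)\subset G$, and let $\rho'\colon\Gm\to\Bir(Y_\Omega)$ be a morphism whose image contains $\varphi(\rho_t)$ for all $t\in\kk^*$. Then $\varphi(\rho_0)$ is the value of $\rho'$ at some point of $\p^1(\Omega)$.
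\end{lemma}

\begin{proof}
It suffices to show that the set of values of $\rho'$ is closed. Let $z_1,\dots,z_n$ generate $\Omega(Y)$. Write $\rho'(z_i)=P_i/Q_i$, where $P_i$ and $Q_i$ are coprime binary forms of the same degree with coefficients in $\Omega(Y)$. They have no common zero on $\p^1(\Omega)$. So $g$ is the value at $t$ if and only if $Q_i(t)g(z_i)=P_i(t)$ for all $i$.

Let $a\mapsto g_a$ be a morphism $A\to\Bir(Y_\Omega)$. The pairs $(a,t)$ with $Q_i(t)g_a(z_i)=P_i(t)$ for all $i$ form a closed subset of $A\times\p^1$. Indeed, if an equation fails at $(a,t)$, it fails after evaluation at a general point of $Y_\Omega$, and then it fails nearby. The projection of this subset to $A$ is closed.
\end{proof}

The point given by Lemma~\ref{lem:limit} need not be $0$. For example, send $t\neq0$ to the translation by $1/t$, and send $0$ to the identity. This map is Zariski continuous, but the identity is the value at $\infty$. We will therefore have to exclude the other parameters each time we use the lemma.

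\section{A continuous homomorphism is determined on the linear maps}\label{sec:determined}

In this section $d\geq2$ and $\kk$ is a subfield of $\Omega$. We use the deformation from \cite{Bl,BZ,UZ}.

\begin{example}\label{ex:def}
Let $h\in\Cr_d(\kk)$ fix a point $p\in\p^d(\kk)$ and be a local isomorphism at $p$. Let $\Pi$ be a hyperplane over $\kk$ that does not contain $p$. Choose affine coordinates with origin $p$ and hyperplane at infinity $\Pi$. The maps $\beta_t(x)=tx$ are the \emph{homotheties of $(p,\Pi)$}. The family $\rho_t=\beta_t^{-1}h\beta_t$ extends to a morphism on $\A^1$. Its value $\rho_0$ is the differential of $h$ at $p$, an element of $\PGL_{d+1}(\kk)$ that preserves $p$ and $\Pi$.
\end{example}

\begin{lemma}\label{lem:dichotomy}
Let $h'\in\Cr_d(\Omega)$ be defined at a point $p'$, let $\Pi'$ be a hyperplane not containing $p'$, and let $\beta'_t$ be the homotheties of $(p',\Pi')$. Suppose that the family $(\beta'_t)^{-1}h'\beta'_t$ has, at some $t_0\in\p^1(\Omega)$, a value $b\in\PGL_{d+1}(\Omega)$ that preserves $p'$ and $\Pi'$. Then $h'(p')=p'$, or $h'$ maps the generic point of $\Pi'$ into $\Pi'$.
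\end{lemma}

\begin{proof}
In the affine coordinates of $(p',\Pi')$ we have $b\in\GL_d(\Omega)$. If $t_0\in\Omega^*$, then $h'=b$. If $t_0=0$, then $h'(tx)=tb(x)+O(t^2)$ at $t=0$ for general $x$, so $h'(p')=p'$. If $t_0=\infty$, then $h'(tx)=tb(x)+O(1)$ at $t=\infty$. In this case $tx$ tends to a general point of $\Pi'$, and $h'(tx)$ tends to a point of $\Pi'$.
\end{proof}

Write $a^\vee$ for the inverse transpose of $a\in\PGL_{d+1}$. The standard pairing $\langle\ ,\ \rangle$ assigns a hyperplane $p^\vee$ to each point $p$, and a point $\Pi^\vee$ to each hyperplane $\Pi$. We have $a^\vee(p^\vee)=(ap)^\vee$ and $a^\vee(\Pi^\vee)=(a\Pi)^\vee$.

\begin{proposition}\label{prop:determined}
Let $G$ be a subgroup of $\Cr_d(\kk)$ containing $\PGL_{d+1}(\kk)$, and let $\varphi\colon G\to\Cr_d(\Omega)$ be continuous along lines.
\begin{enumerate}
\item If $\varphi(a)=a$ for all $a\in\PGL_{d+1}(\kk)$, then $\varphi(f)=f$ for all $f\in G$.
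\item If $\varphi(a)=a^\vee$ for all $a\in\PGL_{d+1}(\kk)$, then $G=\PGL_{d+1}(\kk)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in G$ and $g=\varphi(f)$. Take $p\in\p^d(\kk)$ at which $f$ is a local isomorphism and $g$ is defined. Such points are dense. Choose $a\in\PGL_{d+1}(\kk)$ with $af(p)=p$, and put $h=af$ and $h'=\varphi(h)=\varphi(a)g$.

Let $\Pi$ be a hyperplane over $\kk$ with $p\notin\Pi$. Put $(p',\Pi')=(p,\Pi)$ in case (1), and $(p',\Pi')=(\Pi^\vee,p^\vee)$ in case (2). Then $\varphi$ maps the homotheties of $(p,\Pi)$ to homotheties of $(p',\Pi')$. For the family $\rho$ of Example~\ref{ex:def}, the linear map $\varphi(\rho_0)$ preserves $p'$ and $\Pi'$. By Lemma~\ref{lem:limit}, the conclusion of Lemma~\ref{lem:dichotomy} holds whenever $h'$ is defined at $p'$.

(1) Suppose that $h'(p)\neq p$. Choose $y\in\p^d(\kk)\setminus\{p\}$ at which $h'$ is defined and $h'(y)\neq y$. Choose $\Pi$ through $y$ that contains neither $p$ nor $h'(y)$. Then both alternatives of Lemma~\ref{lem:dichotomy} fail, a contradiction. Hence $ag(p)=p=af(p)$. This holds on a dense set of points, so $g=f$.

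(2) If $h'\neq\id$, we can choose $\Pi$ so that $h'$ is defined at $\Pi^\vee$ and does not fix it. So $h'$ maps $p^\vee$ into itself, and this is also true if $h'=\id$. Thus $g$ maps $p^\vee$ into $(a^{-1}p)^\vee=f(p)^\vee$. By density, $\langle f(p),g(y)\rangle$ vanishes on the incidence variety $\langle p,y\rangle=0$. So, for general $y$, the map $f$ sends the hyperplane $y^\vee$ into the hyperplane $g(y)^\vee$. Intersecting $d-1$ general such hyperplanes, we see that $f$ sends a general line into a line. Therefore $f$ has degree $1$.
\end{proof}

\begin{remark}
That $a\mapsto a^\vee$ does not extend to an automorphism of $\Cr_d(\kk)$ is a result of Urech, see \cite[Lemma~4.2]{UZ}. The corresponding question for the group of birational diffeomorphisms of $\p^d(\R)$ is left open in \cite[\S6]{UZ}. By part (2), there is no continuous extension to that group as soon as it contains a non-linear map.
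\end{remark}

\section{Proof of the theorem for Cremona groups}

We need the following case of the theorem of Borel and Tits.

\begin{theorem}[{\cite[Theorem (A) and 8.1]{BT}}]\label{thm:BT}
Let $H$ be a connected almost simple algebraic group over $\Omega$, and let $r\colon\SL_m(\kk)\to H$ be a homomorphism with dense image. Then there are a field embedding $\alpha\colon\kk\to\Omega$ and an isogeny $\beta\colon\SL_m\to H$ such that $r(a)=\beta({}^\alpha\!a)$ for all $a$.
\end{theorem}

Over $\C$, Cantat described the homomorphisms $\PGL_{d+1}(\C)\to\Bir(Y)$ with $\dim Y\leq d$, without assuming continuity \cite{Ca}. The next proposition treats the regular actions that we need, in every characteristic.

\begin{proposition}\label{prop:SL}
Let $H\neq1$ be a connected affine algebraic group over $\Omega$, acting faithfully on a projective variety $M$ of dimension at most $d$. Let $r\colon\SL_{d+1}(\kk)\to H$ be a homomorphism with dense image. Then there are a field embedding $\alpha\colon\kk\to\Omega$ and a birational map $M\rat\p^d_\Omega$ that conjugates $r$ to $a\mapsto{}^\alpha\!a$ or to $a\mapsto{}^\alpha\!a^\vee$.
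\end{proposition}

\begin{proof}
Every non-trivial quotient of $H$ is perfect, so it has an almost simple quotient. By Theorem~\ref{thm:BT}, it has rank at least $d$. A torus acting faithfully on an irreducible variety acts generically freely. Therefore $H$ acts trivially on every variety of dimension less than $d$, so $\dim M=d$ and $H$ has rank $d$. Moreover, every representation of $H$ of dimension $d$ is trivial, because its image lies in $\SL_d$.

We claim that $M$ is homogeneous. Otherwise, let $M'$ be the normalisation of the blow-up of a closed orbit. The components of the exceptional divisor are invariant and have dimension $d-1$, so they are fixed pointwise. As $M'$ is normal, $H$ fixes a smooth point of $M'$. It acts trivially on the tangent space there. By complete reducibility, a maximal torus then acts trivially on the local ring, and hence on $M'$. This contradicts faithfulness.

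The radical of $H$ fixes a point of $M$ by Borel's theorem. Being normal, it fixes every point, so it is trivial. Thus $H$ is semisimple of rank $d$, and all its almost simple quotients have rank $d$. So $H$ is almost simple. By Theorem~\ref{thm:BT}, $r$ is given by a field embedding $\alpha$ and a transitive algebraic action of $\SL_{d+1}(\Omega)$ on $M$. The reduced stabiliser of a point is parabolic of codimension $d$. We obtain a bijective morphism $\p^d_\Omega\to M$ that is equivariant for the standard action or for its dual. In characteristic $0$, this finishes the proof.

In characteristic $p$, the field $E=\Omega(M)$ is a $\PGL_{d+1}(\Omega)$-invariant subfield of $\Omega(x_1,\dots,x_d)$ that contains all $Q$-th powers, for some power $Q$ of $p$. So $E$ is generated by the polynomials it contains. Since it is invariant under the diagonal torus, it is generated by monomials. Let $q$ be the largest power of $p$ with $E\subset\Omega(x_1^q,\dots,x_d^q)$. Then $E$ contains a monomial $x^{qm}$ with some $m_i$ prime to $p$. Applying $x_i\mapsto x_i+1$ and dividing, we get $(1+1/x_i)^{qm_i}\in E$. Also $(1+1/x_i)^Q\in E$, and hence $x_i^q\in E$. By symmetry, $E=\Omega(x_1^q,\dots,x_d^q)$. We use the $x_i^q$ as coordinates and replace $\alpha$ by $c\mapsto\alpha(c)^q$.
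\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cremona}]
We first show, as in \cite{BZ}, that $\varphi$ is non-trivial on $\PSL_{d+1}(\kk)$. Suppose that this group lies in the kernel. For $c\in\kk^*$, the map $(cx_1,x_2,\dots,x_d)$ is conjugate to $(cx_1,c^{-1}x_2,x_3,\dots,x_d)$ by a monomial map. So the kernel contains $\PGL_{d+1}(\kk)$. Any $f\in\Cr_d(\kk)$ can be multiplied by a linear map to obtain a map $h$ as in Example~\ref{ex:def}. Then $\varphi(\rho_t)=\varphi(f)$ for $t\neq0$, and $\varphi(\rho_0)=\id$. Since points are closed, $\varphi(f)=\id$. This contradicts the non-triviality of $\varphi$.

By Lemma~\ref{lem:bounded} and Proposition~\ref{prop:SL}, we can write $\Omega(Y)=\Omega(x_1,\dots,x_d)$ so that $\varphi$ is given on $\PSL_{d+1}(\kk)$ by $a\mapsto{}^\alpha\!a$ or by $a\mapsto{}^\alpha\!a^\vee$, for some $\alpha\colon\kk\to\Omega$. The centraliser of $\PSL_{d+1}(\alpha(\kk))$ in $\Cr_d(\Omega)$ is trivial. Indeed, a map $g$ that commutes with a dense group of translations is a translation, since $g(x)-x$ is invariant, and no non-trivial translation commutes with $\SL_d(\alpha(\kk))$. Hence the same formula for $\varphi$ holds on $\PGL_{d+1}(\kk)$. Proposition~\ref{prop:determined} excludes the second formula and gives $\varphi(g)={}^\alpha\!g$ for all $g\in\Cr_d(\kk)$.

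It remains to descend from $\Omega$ to $\ell$. Let $D$ be the one-dimensional $\ell(Y)$-vector space of rational $d$-forms on $Y$, and let $\omega=dx_1\wedge\dots\wedge dx_d$. The elements of $D\otimes_\ell\Omega$ that are invariant under the translations by $\alpha(\kk)^d$ are the constant multiples of $\omega$. These translations lie in $\Bir(Y)$, and taking invariants commutes with extension of scalars. So $c\omega\in D$ for some $c\in\Omega^*$. It follows that the Jacobian determinant of ${}^\alpha\!g$ lies in $\ell(Y)$ for all $g\in\Cr_d(\kk)$.

Taking for $g$ the map that multiplies $x_1$ by $\lambda\in\kk^*$, we get $\alpha(\lambda)\in\ell(Y)\cap\Omega=\ell$. Taking the map that multiplies $x_j$ by $x_i$, where $j\neq i$, we get $x_i\in\ell(Y)$. The inclusion $\ell(x_1,\dots,x_d)\subset\ell(Y)$ becomes an equality after tensoring with $\Omega$, so it is an equality. This gives $\psi$.
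\end{proof}

\section{Ruled varieties}

Let $F$ be an infinite field, let $K=F(x)$, and let $J=\aut(K/F)\simeq\PGL_2(F)$. In this section, transformations are composed as field automorphisms. For $c\in F$ and $a\in F^*$, define $\tau_c,\mu_a\in J$ by $\tau_c(x)=x+c$ and $\mu_a(x)=ax$. Put $U=\{\tau_c\mid c\in F\}$. For a second field $K'=F'(y)$ we use the same notation with primes. For $X=Z\times\p^1$ we take $F=\kk(Z)$.

We first recover the field from the group of translations. The normaliser of this group plays a similar role in \cite[\S2]{CERUS}, where the base field is $\C$.

\begin{lemma}\label{lem:normaliser}
Let $g$ be an automorphism of the field $K$ that conjugates an infinite subgroup of $U$ into $U$. Then $g(F)=F$ and $g(x)=ax+b$ for some $a\in F^*$ and $b\in F$. Moreover,
\[
g\tau_cg^{-1}=\tau_{g(c)/a}\quad\text{for all } c\in F.
\]
In particular, in $\aut(K)$ the centraliser of $U$ is $U$, and the centraliser of $J$ is trivial.
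\end{lemma}

\begin{proof}
Every infinite subgroup of $U$ has fixed field $F$. So $g(F)=F$, and $g(x)$ is a M\"obius function of $x$. If $g\tau_cg^{-1}=\tau_{c'}$ with $c\neq0$, then $\tau_{c'}(g(x))=g(x)+g(c)$. The pole of $g(x)$ is thus fixed by a non-trivial translation, so it is $\infty$. The remaining statements follow by direct computation.
\end{proof}

So the normaliser of $U$ acts on $U\simeq F$ by \emph{semilinear maps}, that is, by scalar multiples of field automorphisms. Recall Dedekind's lemma: distinct automorphisms of $F$ are linearly independent over $F$.

\begin{proposition}\label{prop:field}
Let $\kk\subset F$ and $\ell\subset F'$ be subfields, with $\kk$ infinite. Let $\varphi\colon\aut(K/\kk)\to\aut(K'/\ell)$ be a group isomorphism such that $\varphi(U)\cap U'$ is infinite. Then there is a field isomorphism $\theta\colon K\to K'$ with $\theta(F)=F'$ and $\varphi(j)=\theta j\theta^{-1}$ for all $j\in J$.
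\end{proposition}

\begin{proof}
We first show that $V=\varphi(U)$ equals $U'$. Both groups centralise $V\cap U'$. By Lemma~\ref{lem:normaliser}, applied to $K$ and to $K'$, they normalise each other. Hence $[V,[V,U']]=1$. So any two semilinear maps $s,s'$ of $F'$ induced by elements of $V$ satisfy
\[
ss'-s-s'+1=(s-1)(s'-1)=0.
\]
If $s\neq1$, then $(s-1)^2=0$ shows that $s$ is not linear. If $s,s'\neq1$, Dedekind's lemma therefore gives $ss'=-1$ and $s'=-s$. The case $s'=s$ gives $s=-s$, so there is at most one $s\neq1$. Thus $V\cap U'$ has index at most $2$ in $V$.

Now $\varphi^{-1}(U')$ acts on $U\simeq F$ by $\kk$-linear maps that fix a subgroup of finite index pointwise. As $\kk$ is infinite, this action is trivial. So $U'\subset V$. Since $V$ is commutative and $U'$ is its own centraliser, $V=U'$.

Define the additive bijection $\theta\colon F\to F'$ by $\varphi(\tau_c)=\tau'_{\theta(c)}$, and rescale $y$ so that $\theta(1)=1$. For $a\in F^*$, the map $s_a\colon\theta(c)\mapsto\theta(ac)$ is induced by $\varphi(\mu_a^{-1})$, so it is semilinear. For $a\neq0,1$ we have $s_a-s_{a-1}=1$, so $s_a$ is linear by Dedekind's lemma. Hence $\theta(ac)=\theta(a)\theta(c)$, and $\theta$ is a field isomorphism.

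By Lemma~\ref{lem:normaliser}, $\varphi(\mu_a)$ fixes $F'$ and sends $y$ to $\theta(a)y+b_a$ for some $b_a\in F'$. These affine maps commute, so after translating $y$ we have $b_a=0$ for all $a$. Extend $\theta$ by $x\mapsto y$, and use it to identify $K$ with $K'$. Then $\varphi$ fixes all $\tau_c$ and all $\mu_a$.

It remains to show that $\varphi$ fixes the element $\iota\in J$ with $\iota(x)=1/x$. The automorphism $\iota'=\varphi(\iota)$ conjugates each $\mu_a$ to $\mu_a^{-1}$. So it preserves their common fixed field $F$, and $m=\iota'(x)$ is a M\"obius function with $m(x/a)=\iota'(a)m(x)$ for all $a\in F^*$. This forces $m=ex^{\pm1}$ with $e\in F^*$. If $m=ex$, then $\iota'(a)=a^{-1}$ for all $a\in F^*$, which is incompatible with additivity on an infinite field. So $m=e/x$, and $\iota'$ fixes $F$. Finally, $x\mapsto1/(1-x)$ has order $3$, and $\varphi$ sends it to $x\mapsto e/(1-x)$. This map has order $3$ only if $e=1$.
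\end{proof}

The next lemma provides the ruling of $Y$. It is defined over $\ell$ even when $\ell$ is imperfect.

\begin{lemma}\label{lem:ruling}
Let $X=Z\times\p^1$, and let $\varphi\colon\Bir(X)\to\Bir(Y)$ be an isomorphism that is continuous along lines.
\begin{enumerate}
\item There is a finite-dimensional $\ell$-subspace $W$ that generates the field $\ell(Y)$ and is preserved by a positive power of $\varphi(\mu_c)$ for each $c\in\kk^*$.
\item One can write $\ell(Y)=F'(y)$, with $\ell\subset F'$, so that $\varphi(U)\cap U'$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:bounded} to the action of $\SL_2$ on $\p^1$. We may assume that $M$ spans $\p^N_\Omega$. Let $B\subset\PSL_2(\kk)$ be the group of maps $x\mapsto c^2x+b$, and let $S$ be the identity component of the closure of $\varphi(B)$ in $H$. As $S$ is connected and solvable, it preserves a hyperplane of $\p^N_\Omega$, and hence a dense affine open subset of $M$. So $\Omega(Y)$ is generated by a finite-dimensional $S$-stable subspace $\overline W$. Let $W\subset\ell(Y)$ be the smallest $\ell$-subspace with $\overline W\subset W\otimes_\ell\Omega$. It is finite-dimensional and generates $\ell(Y)$. It is stable under $\Gamma=\varphi(B)\cap S$, which has finite index in $\varphi(B)$.

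(2) The infinite group $\Gamma$ embeds in $\GL(W)$, so $\ell$ is infinite. The Zariski closure $G$ of $\Gamma$ in $\GL(W)$ is a smooth solvable $\ell$-group. It acts faithfully on $\Spec\ell[W]$, which is a model of $Y$. Passing to a subgroup of finite index in $\Gamma$, we may assume that $G$ is connected. Its derived group $N$ is smooth, connected and unipotent, and $[\Gamma,\Gamma]\subset\varphi(U)$ is dense in $N$. Hence $N(\ell)$ commutes with $\varphi(U)$. By Lemma~\ref{lem:normaliser} and the surjectivity of $\varphi$, we get $N(\ell)\subset\varphi(U)$.

No subgroup of finite index in $B$ is nilpotent, so $G$ is not nilpotent. A maximal $\ell$-torus of $G$ therefore acts non-trivially on $N$; otherwise it would be normal in $G$, and hence central. By a theorem of Tits, a smooth connected unipotent $\ell$-group with a non-trivial action of a torus contains an $\ell$-subgroup isomorphic to $\Ga$ \cite[Propositions~B.3.2 and~B.4.4]{CGP}. For a non-trivial $\Ga$-action on an affine variety, the function field is $F'(y)$, where $F'$ is the field of invariants and $\Ga$ acts on $y$ by translations over $F'$ \cite[Chapter~I, \S1]{Mi}. So $\varphi(U)\cap U'$ contains the infinite group $\Ga(\ell)$.
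\end{proof}

We now pass from $J$ to the whole group. Let $\partial=d/dx$, and put $\partial_f=f\partial f^{-1}$ for each automorphism $f$ of $K$. This is a derivation of $K$, and
\begin{equation}\label{eq:der}
\partial_{jf}(x)=j\bigl(\partial_f(j^{-1}(x))\bigr)\quad\text{for all } j\in J.
\end{equation}

\begin{lemma}\label{lem:derivations}
If two automorphisms $f,g$ of $K$ satisfy $\partial_{fj}=\partial_{gj}$ for all $j\in J$, then $f=g$.
\end{lemma}

\begin{proof}
The automorphism $e=g^{-1}f$ commutes with all $j\partial j^{-1}$. These derivations include $a\partial$ for $a\in F^*$, and also $-x^2\partial$. So $e$ fixes $F$ and $x^2$. Thus $e(x)=\pm x$, and $\partial(e(x))=e(\partial x)=1$ gives $e(x)=x$.
\end{proof}

The following deformation takes the place of Example~\ref{ex:def}.

\begin{lemma}\label{lem:section}
Let $X=Z\times\p^1$ and $f\in\Bir(X)$. For $\lambda\in\kk$, define $\gamma_t\in J$ by $\gamma_t(x)=\lambda+t(x-\lambda)$, and consider the morphism
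\[
\rho^f\colon\Gm\to\Bir(X),\qquad \rho^f_t=\gamma_t\,f\tau_tf^{-1}\,\gamma_t^{-1}.
\]
For all but finitely many $\lambda$, it has value $\tau_b$ at $0$, where $b=\partial_f(x)|_{x=\lambda}\in F$.
\end{lemma}

\begin{proof}
Let $z$ run through a finite set consisting of $x$ and generators of $F$ over $\kk$. Expand $\tau_t(f^{-1}(z))$ to first order in $t$ and apply $f$. This gives
\[
f\tau_tf^{-1}(z)=z+t\,\partial_f(z)+t^2P_z/Q_z,\qquad P_z,Q_z\in K[t],\quad Q_z(0)=1.
\]
Choose $\lambda$ so that no $\partial_f(z)$, and no coefficient of any $P_z$ or $Q_z$, has a pole at $x=\lambda$. If $e\in K$ has no pole there, then $\gamma_t(e)$ lies in $\OO_0$ and has residue $e|_{x=\lambda}$. So $\rho^f(z)\equiv z$ modulo $t\OO_0$ for the generators $z$ of $F$. Since $\gamma_t^{-1}(x)=\lambda+(x-\lambda)/t$, we also get $\rho^f(x)\equiv x+\gamma_t(\partial_f(x))\equiv x+b$.
\end{proof}

\begin{proposition}\label{prop:ruled}
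Let $X=Z\times\p^1$, and let $\varphi\colon\Bir(X)\to\Bir(Y)$ be continuous along lines.
\begin{enumerate}
\item If $\varphi$ is injective on $U$, then $\varphi$ is injective.
\item Suppose that $\kk(X)=\ell(Y)=F(x)$ with $\kk\subset\ell\subset F$, and that $\varphi$ is the identity on $J$. Then $\varphi(f)=f$ for all $f\in\Bir(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\varphi(f)=\varphi(g)$. For almost all $\lambda\in\kk$, the families $\rho^f$ and $\rho^g$ have values $\tau_b$ and $\tau_{b'}$ at $0$, as in Lemma~\ref{lem:section}. The kernel of $\varphi$ contains $(\rho^f_t)^{-1}\rho^g_t$ for $t\neq0$, and hence also for $t=0$. So $b=b'$. The rational functions $\partial_f(x)$ and $\partial_g(x)$ thus agree at infinitely many points, and are equal.

Apply this to $\tau_cf$ and $\tau_cg$. By \eqref{eq:der}, the derivation $\partial_f-\partial_g$ vanishes on $x-c$ for every $c\in F$, so it is zero. The same holds for $fj$ and $gj$, for all $j\in J$. Lemma~\ref{lem:derivations} gives $f=g$.

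(2) Put $g=\varphi(f)$ and $w=g(x)$. Assume first that $w$ has no pole at $x=\infty$. For almost all $\lambda\in\kk$, Lemma~\ref{lem:section} applies both to $f$ over $\kk$ and to $g$ over $\ell$. We have $\varphi(\rho^f_t)=\rho^g_t$ for $t\in\kk^*$. By Lemma~\ref{lem:limit}, the family $\rho^g$ has value $\tau_b$ at some $t_0\in\p^1(\Omega)$, where $b=\partial_f(x)|_{x=\lambda}$.

We claim that $t_0=0$. The definition of $\rho^g$ gives
\begin{equation}\label{eq:flow}
\rho^g(\gamma_t(w))=\gamma_t(w)+t.
\end{equation}
Suppose that $t_0\neq0$. Then $\gamma_t(w)=w(\lambda+t(x-\lambda))$ lies in $\OO_{t_0}$, and its residue $w_0$ has no pole at $x=\infty$. Since $\rho^g$ preserves $\OO_{t_0}$, equation \eqref{eq:flow} shows that $t_0\neq\infty$ and that $\tau_b(w_0)=w_0+t_0$. Evaluating at $x=\infty$ gives $t_0=0$, a contradiction.

Comparing the values at $0$, we get $\partial_f(x)|_{x=\lambda}=\partial_g(x)|_{x=\lambda}$ for almost all $\lambda\in\kk$. Hence $\partial_f(x)=\partial_g(x)$.

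Now let $f$ be arbitrary. Choose $j\in J$ such that $j(w)$ has no pole at $\infty$. The case just treated applies to $\tau_cjf$ for every $c\in F$. By \eqref{eq:der}, the derivation $\partial_f-\partial_g$ vanishes on $j^{-1}(x)-c$ for every $c\in F$, so it is zero. Replacing $f$ by $fj'$ for $j'\in J$, we conclude by Lemma~\ref{lem:derivations}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:ruled}]
The non-trivial elements of $U$ are all conjugate, and their conjugates generate a group containing $\PSL_2(\kk)$. So $\varphi$ is injective on $U$. By Proposition~\ref{prop:ruled}(1), it is an isomorphism. Lemma~\ref{lem:ruling}(2) and Proposition~\ref{prop:field} give a field isomorphism $\theta\colon\kk(X)\to\ell(Y)$ that induces $\varphi$ on $J$. We use it to identify both fields with $K=F(x)$. Then $\ell\subset F$.

We show that $\kk\subset\ell$. Let $W$ be as in Lemma~\ref{lem:ruling}(1), and let $c\in\kk^*$. Some $\mu_{c^n}$ with $n\geq1$ preserves $W$, so it is annihilated on $W$ by a non-zero polynomial $P$ over $\ell$. As $W$ generates $K$, it contains an element outside $F$. The expansion of this element in $F((x))$ involves some $x^i$ with $i\neq0$, and therefore $P(c^{ni})=0$. Since $\ell$ is algebraically closed in $K$, we obtain $c\in\ell$.

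Proposition~\ref{prop:ruled}(2) now shows that $\theta$ induces $\varphi$ on all of $\Bir(X)$. It is unique by Lemma~\ref{lem:normaliser}. Finally, $\dim X-\dim Y$ is the transcendence degree of $\ell$ over $\kk$, and $\kk$ is algebraically closed in $K$. So $\kk=\ell$ if and only if $\dim X=\dim Y$. In that case $\varphi$ is standard, with $\alpha$ the restriction of $\theta$ to $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:euclidean}]
The proofs of Theorems~\ref{main:cremona} and~\ref{main:ruled} only used continuity along lines, so the first statement follows. It applies to every non-trivial Euclidean continuous endomorphism $\varphi$ of $\Cr_d(\kk)$, since the Euclidean topology is finer than the Zariski topology. Thus $\varphi(g)=\psi\,({}^\alpha\!g)\,\psi^{-1}$. Conjugation by $\psi$ is a homeomorphism, so $g\mapsto{}^\alpha\!g$ is Euclidean continuous. Restricting it to the translations shows that $\alpha$ is continuous.
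\end{proof}

\end{document}
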